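\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Heat Equation and Meromorphic Images of Theta Lifts on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Shimura--Maa\ss\ raising operator destroys holomorphy, but by Bol's identity \cite{Bo} a suitable power of it restores holomorphy in non-positive integral weights. The main theorem of Zemel's paper \cite{Z1} (Theorem 2.4 there) carries this phenomenon over to lattices of signature $(2,n)$ with $n$ even. It concerns the weight $m$ theta lifts of \cite{Z2} and a second order operator $R_m$ which raises the weight by 2. After $\frac n2$ raisings such a lift becomes a meromorphic automorphic form of weight $m+n$, with poles of order $m+n$ along special divisors.

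The proof in \cite{Z1} evaluates $R_m$ on the theta kernel through a chain of computations with gradients and Laplacians. It then integrates by parts using lemmas from \cite{Z2} and applies Bol's identity. The meromorphy and the poles are imported from Theorem 14.3 of \cite{B}, which rests on Borcherds' evaluation of the Fourier expansion of a general theta lift. More recently, Oberdieck and Williams \cite{OW} recovered and generalized Zemel's equivariance formula through a calculus of first order operators on tensor powers of Hodge bundles, in which $R_m$ is the trace of a second covariant derivative.

We give a proof which needs neither the Fourier expansion of the lift nor vector bundles. The formula defining $R_m$ is a Kelvin transform, so an inversion centered at $\overline Z$ turns $R_m$ into a flat Laplacian. The same inversion turns each term of the theta kernel into an ordinary Gaussian. The required identity for the kernel is therefore the heat equation. Holomorphy away from the divisors follows from a single differentiation, and the poles come from Euler's gamma integral. The only result on automorphic forms which we quote is the transformation law of Siegel's theta series, and only for harmonic polynomials.

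The plan of moving $R_m$ onto the lifted form and then using Bol's identity is Zemel's. Our inverted coordinate is half the gradient of $\log Y^2$. Such coordinates are due to Shimura \cite{Sh} and also appear in \cite{OW}. Miyazaki \cite{Mi} uses them to differentiate theta kernels in isotropic directions, and his Equation (2.9), taken from Shimura, is the bounded model counterpart of our Equation \eqref{quad}. Exchanging a derivative in $Z$ for one in $\tau$ and applying Stokes' theorem is the method of \cite{KM} and \cite{BF}, and the lowering formula of \cite{OW} is a relative of part $(ii)$ of Proposition \ref{kernel}. Singularities are read off as in \cite{HM} and Section 6 of \cite{B}. What we add is the reduction of Zemel's kernel identities to the heat equation via Kelvin's transform, and the short self-contained argument that results.

There are four sections, with the statements coming before the calculations. Section \ref{Ops} describes the operators, and Section \ref{Lifts} deduces the main result, Theorem \ref{main}, from Proposition \ref{kernel} and Lemma \ref{parts}. Sections \ref{OpProofs} and \ref{KerProofs} supply the postponed proofs. The method also gives short proofs of the other two theorems of \cite{Z1}. We include them as Theorems \ref{cov} and \ref{real}, but the proof of the main result uses neither.

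\section{Weight Changing Operators as Flat Laplacians \label{Ops}}

Let $V$ be a real quadratic space of signature $(2,n)$ with $n\geq1$ (this $n$ is the $b_-$ of \cite{Z1}). We extend its pairing bilinearly to $V_{\mathbb C}$ and write $\mu^2=(\mu,\mu)$. Fix isotropic vectors $z$ and $\zeta$ with $(z,\zeta)=1$. Let $K=\{z,\zeta\}^\perp$, and let $C$ be one of the two cones of positive vectors in $K$. For $Z=X+iY$ in the tube domain $\cT=K+iC$ put
\[Z_V=Z+\zeta-\tfrac{Z^2}{2}z\quad\text{and}\quad N=Y^2.\]
Then $(Z_V,Z'_V)=-\frac12(Z-Z')^2$, so that $Z_V^2=0$ and $(Z_V,\overline{Z_V})=2N$. The real and imaginary parts of $Z_V$ span a positive plane $v_+$, with orthogonal complement $v_-$. This identifies $\cT$ with the Grassmannian of $V$. The group $O^+(V)$ acts through $MZ_V=J(M,Z)(MZ)_V$, whence
\begin{equation}
(MZ-MZ')^2=\frac{(Z-Z')^2}{J(M,Z)J(M,Z')}\quad\text{and}\quad N(MZ)=\frac{N(Z)}{|J(M,Z)|^2} \label{dist}
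\end{equation}
for $Z,Z'\in\cT\cup\overline\cT$. Set $\Phi[M]_{r,s}(Z)=J(M,Z)^{-r}\overline{J(M,Z)}^{-s}\Phi(MZ)$. A function is \emph{automorphic of weight $m$} for a group $\Gamma$ if it is fixed by $[M]_{m,0}$ for all $M\in\Gamma$.

Let $\Delta=\partial_1^2-\partial_2^2-\dots-\partial_n^2$ be the holomorphic Laplacian of $K_{\mathbb C}$ in orthonormal coordinates, and put $\cD=N^{1+n/2}\Delta N^{1-n/2}$. The raising and lowering operators of \cite{Z1} are
\[R_m=N^{-m-2}\,\cD\,N^m\quad\text{and}\quad\cL=\overline\cD,\]
and $R_m^j$ stands for $R_{m+2j-2}\circ\dots\circ R_m$. Note that $\cD$ commutes with multiplication by anti-holomorphic functions, and $\cL$ with multiplication by holomorphic ones. Introduce the variables
\[U=Z-\overline Z\quad\text{and}\quad u=U/U^2,\quad\text{so that}\quad U^2=1/u^2=-4N.\]
Kelvin's identity (see Chapter 4 of \cite{ABR}) now takes the following form.

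\begin{lem}\label{Kelvin}
If $\varphi(u,W)$ is holomorphic, then $\cD\big[\varphi(u,\overline Z)\big]=\frac1{16}(\Delta_u\varphi)(u,\overline Z)$.
\end{lem}

One consequence is Theorem 1.1 of \cite{Z1}, which explains the names of the operators.

\begin{thm}\label{cov}
For $m\in\mathbb Z$, $M\in O^+(V)$, and any $\mathcal C^2$ function $\Phi$ on $\cT$ we have $R_m(\Phi[M]_{m,0})=(R_m\Phi)[M]_{m+2,0}$ and $\cL(\Phi[M]_{m,0})=(\cL\Phi)[M]_{m-2,0}$.
\end{thm}

On the upper half-plane, with variable $\tau=x+iy$, the operators $\delta_k=y^{-k}\partial_\tau y^k$ and $\Lambda=y^2\partial_{\overline\tau}$ send weight $k$ to weights $k+2$ and $k-2$. We drop the index of $\delta$ when it is the weight of the form acted upon. The iterates are $\delta_k^j=y^{-k-2j}(y^2\partial_\tau)^jy^k$. On functions of $\overline\tau$ and $y$ we have $\partial_\tau=\frac1{2i}\partial_y$, and on functions of $\tau$ and $y$ we have $\partial_{\overline\tau}=\frac i2\partial_y$. Hence both derivatives satisfy
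\begin{equation}
(y^2\partial)^j=y^{j+1}\partial^jy^{j-1}, \label{power}
\end{equation}
because for $\partial=\partial_y$ each side takes $y^s$ to $s(s+1)\cdots(s+j-1)y^{s+j}$. In particular we get Bol's identity $\delta_{1-j}^j=\partial_\tau^j$.

\section{Meromorphic Images of Theta Lifts \label{Lifts}}

Let $L$ be an even lattice with $L_{\mathbb R}=V$, with dual $L^*$ and with the unitary Weil representation $\rho_L$ of $Mp_2(\mathbb Z)$ on $\mathbb C[L^*/L]$. A dot denotes the bilinear pairing on that space in which the standard basis $e_\gamma$ is orthonormal. Write $q^\nu=e^{2\pi i\nu\tau}$. To a vector $\mu=\mu_++\mu_-\in v_+\oplus v_-$ we attach the functions
\[a=(\mu,Z_V),\qquad h=\overline a/N,\qquad P=\mu_+^2=ah,\]
\begin{equation}
E=q^{-\mu^2/2}e^{-2\pi yP}=e^{-\pi i\overline\tau\mu^2}e^{2\pi y\mu_-^2}. \label{Edef}
\end{equation}
Here $a$ is holomorphic in $Z$. For $0\neq\mu\in L^*$ its zero set is the \emph{special divisor} $\mu^\perp$, which is empty unless $\mu^2<0$.

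Let $p$ be a polynomial on $V$ which is homogeneous of bidegree $(r,s)$ on $v_+\oplus v_-$ and harmonic in each of the two components. Theorem 4.1 of \cite{B}, after conjugation and multiplication by $y^{r+1}$, states that
\[\theta[p]=y^{r+1}\sum_{\mu\in L^*}p(\mu)\,E\,e_{\mu+L}\]
is modular in $\tau$ of weight $\frac n2+s-r-1$ and representation $\overline{\rho_L}$. As $Z_V$ is isotropic, this applies to $h^m$ and $a^m$, both of bidegree $(m,0)$. We put $\theta_m=\theta[h^m]$, which is $y^{m+1}\overline{\Theta_{L,m,m,0}}$ in the notation of \cite{Z1}. The two differential equations that we need are given in the following

\begin{prop}\label{kernel}
$(i)$ For $m\geq0$ we have $R_m\theta_m=4\pi i\,\delta\theta_{m+2}$.

$(ii)$ Let $m\geq1$, and let $\overline\partial$ be the derivative with respect to any coordinate of $\overline Z$. Then $h^{m-1}\overline\partial h$ is harmonic of bidegree $(m-1,1)$, and $\overline\partial\theta_m=-2i\Lambda\theta[h^{m-1}\overline\partial h]$.
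\end{prop}

The forms $G$ to be lifted have representation $\rho_L$ and are \emph{almost holomorphic}. This means that they are polynomials in $1/y$ whose coefficients are $q$-series, convergent on the upper half-plane, with all exponents at least $-\nu_0$ for some $\nu_0\geq0$. We fix $\nu_0$; the resulting class of forms is preserved by $\delta$ and $\Lambda$. Let $c_G(\mu,y)$ be the coefficient of $q^{\mu^2/2}e_{\mu+L}$ in $G$, with $y$ omitted if $G$ is weakly holomorphic. Let $\Omega\subseteq\cT$ be the complement of the special divisors $\mu^\perp$ with $\mu^2\geq-2\nu_0$.

Put $D_w=\{\tau:|x|\leq\frac12,\ |\tau|\geq1,\ 0<y\leq w\}$. For $G$ and $\theta$ of opposite weights write
\[\langle G,\theta\rangle=\lim_{w\to\infty}\int_{D_w}G\cdot\theta\,\frac{dxdy}{y^2}.\]
If $G$ has weight $1-\frac n2+m$, its \emph{theta lift} $\Phi_m(G)$ is obtained from $\langle G,\theta_m\rangle$ by inserting $y^{-\sigma}$ into the integral, continuing meromorphically from $\Re\sigma\gg0$, and taking the constant term at $\sigma=0$. This is $\Phi_{L,m,m,0}(Z,G)$ in \cite{Z1} and \cite{Z2}. Its analytic properties are collected in the next lemma.

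\begin{lem}\label{parts}
$(i)$ The divisors removed in $\Omega$ form a locally finite family. On $\Omega$ we have, up to an additive constant which appears only for $m=0$,
\begin{equation}
\Phi_m(G)=\int_{D_1}G\cdot\theta_m\frac{dxdy}{y^2}+\sum_{0\neq\mu\in L^*}h^m\int_1^\infty c_G(\mu,y)y^{m-1}e^{-2\pi yP}dy. \label{split}
\end{equation}
Near any $Z_0\in\cT$, the terms with $Z_0\notin\mu^\perp$ add up to a smooth function.

$(ii)$ Let $A$ be a differential operator on $\cT$, which is assumed to annihilate constants if $m=0$. Then $A\Phi_m(G)=\langle G,A\theta_m\rangle$ on $\Omega$.

$(iii)$ Let $\theta$ be $\theta[p]$ with $p$ of positive degree, or an image of such a series under a product of the operators $\delta$ and $\Lambda$. Then $\langle G,\delta\theta\rangle=-\langle\delta G,\theta\rangle$ and $\langle G,\Lambda\theta\rangle=-\langle\Lambda G,\theta\rangle$ on $\Omega$, for $G$ of the appropriate weight in each case.
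\end{lem}

We come to Theorem 2.4 of \cite{Z1}, which we state with explicit polar parts.

\begin{thm}\label{main}
Let $n$ be even and $m\geq0$. Let $f$ be weakly holomorphic of weight $1-\frac n2-m$ and representation $\rho_L$, and put
\[F=\Big(\frac{\delta}{2\pi i}\Big)^mf,\qquad g=\Big(\frac{\partial_\tau}{2\pi i}\Big)^{m+n/2}f,\qquad\Psi=\frac{R_m^{n/2}\Phi_m(F)}{(8\pi^2)^{n/2}}.\]
Then $\Psi=\Phi_{m+n}(g)$ on $\Omega$, and $\Psi$ extends meromorphically to $\cT$. It is automorphic of weight $m+n$ for the stabilizer $\Gamma$ of $L$ and $f$ in $O^+(V)$, a group containing the discriminant kernel. Near any $Z_0\in\cT$ it differs by a holomorphic function from the finite sum
\begin{equation}
\frac{(m+n-1)!}{(2\pi)^{m+n}}\sum_{0\neq\mu\in L^*,\ Z_0\in\mu^\perp}\frac{c_f(\mu)\,(\mu^2/2)^{m+n/2}}{(\mu,Z_V)^{m+n}}. \label{polar}
\end{equation}
In particular, all its singularities are poles of order $m+n$ along special divisors.
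\end{thm}

\begin{proof}
By Lemma \ref{Kelvin}, $R_0$ annihilates constants. So for $j\geq0$ and $G$ of weight $1-\frac n2+j$, Lemma \ref{parts} and part $(i)$ of Proposition \ref{kernel} give
\[R_j\Phi_j(G)=4\pi i\langle G,\delta\theta_{j+2}\rangle=-4\pi i\langle\delta G,\theta_{j+2}\rangle=8\pi^2\,\Phi_{j+2}\Big(\frac{\delta G}{2\pi i}\Big).\]
Put $\ell=m+n$. Applying this $\frac n2$ times shows that $\Psi$ is the lift $\Phi_\ell$ of $(\delta/2\pi i)^{m+n/2}f$. By Bol's identity the latter modular form is $g$. It is therefore weakly holomorphic, with $c_g(\mu)=(\mu^2/2)^{m+n/2}c_f(\mu)$.

For $M\in\Gamma$, replacing $(\mu,Z)$ by $(M\mu,MZ)$ divides $a$ by $J(M,Z)$. By Equation \eqref{dist} it multiplies $h$ by $J(M,Z)$ and leaves $E$ unchanged. Hence $g\cdot\theta_\ell$ is automorphic of weight $\ell$, and so is $\Psi$.

Next, $\Lambda g=0$, so part $(ii)$ of Proposition \ref{kernel} gives
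\[\overline\partial\Psi=-2i\big\langle g,\Lambda\theta[h^{\ell-1}\overline\partial h]\big\rangle=2i\big\langle\Lambda g,\theta[h^{\ell-1}\overline\partial h]\big\rangle=0.\]
Thus $\Psi$ is holomorphic on $\Omega$.

Finally, consider one of the finitely many non-zero terms of Equation \eqref{split} for $\Phi_\ell(g)$ with $Z_0\in\mu^\perp$. As $P=ah$, it equals $c_g(\mu)$ times
\[h^\ell\int_1^\infty y^{\ell-1}e^{-2\pi yP}dy=\frac{(\ell-1)!}{(2\pi a)^\ell}-h^\ell\int_0^1y^{\ell-1}e^{-2\pi yP}dy,\]
and the last term is smooth on all of $\cT$. The difference between $\Psi$ and the sum \eqref{polar} thus extends smoothly to a neighborhood of $Z_0$. It satisfies the Cauchy--Riemann equations on a dense subset, hence everywhere in that neighborhood.

For a primitive $\mu\in L^*$ of negative norm, the multiples of $\mu$ contribute to \eqref{polar} a non-zero constant times $(\mu,Z_V)^{-\ell}\sum_{0\neq t\in\mathbb Z}t^mc_f(t\mu)$. So $\Psi$ has a pole of order exactly $\ell$ along $\mu^\perp$ if this finite sum is non-zero, and no pole along it otherwise.
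\end{proof}

The rest of this section treats the lowering operator, for $n$ of either parity. Here the heat equation yields the following substitute for Lemma 2.5 and Propositions 2.6 and 2.7 of \cite{Z1}.

\begin{prop}\label{lower}
For $m\geq1$ we have $\cL^m\theta_m=(-4)^m\Lambda^m\delta^m\theta[a^m]$.
\end{prop}

From it we obtain Theorem 2.8 of \cite{Z1}.

\begin{thm}\label{real}
Let $f$ and $F$ be as in Theorem \ref{main}, with $n$ arbitrary and $m\geq1$. If the Fourier coefficients of $F$ are real, then $\Phi=\frac{i^m}2\Phi_m(F)$ satisfies
\[\cL^m\Phi=m!\,\frac{\Gamma(m+n/2)}{\Gamma(n/2)}\,N^m\,\overline\Phi.\]
\end{thm}

\begin{proof}
Put $\kappa=1-\frac n2-m$ and
\[B=\kappa(\kappa+1)\cdots(\kappa+m-1)=(-1)^m\frac{\Gamma(m+n/2)}{\Gamma(n/2)}.\]
Since $\delta_{\kappa+2j}y^{-j}=\frac{\kappa+j}{2i}y^{-j-1}$, the leading term of $\delta^mf$ as a polynomial in $1/y$ is $Bf/(2iy)^m$. On such polynomials $\Lambda$ acts as $\frac1{2i}\frac{\partial}{\partial(1/y)}$, so $(-4)^m\Lambda^m\delta^mf=m!Bf$. Proposition \ref{lower} and Lemma \ref{parts} now give
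\[\cL^m\Phi_m(F)=(-4)^m\big\langle\delta^m\Lambda^mF,\theta[a^m]\big\rangle=m!B\,\big\langle F,\theta[a^m]\big\rangle.\]
The reflection $\tau\mapsto-\overline\tau$ preserves $D_w$ and the measure. It takes $F$ to $\overline F$ and $\theta[a^m]$ to $N^m\overline{\theta_m}$. The last pairing is therefore $N^m\overline{\Phi_m(F)}$, and multiplying by $i^m/2$ gives the assertion.
\end{proof}

\section{Proofs of the Assertions on the Operators \label{OpProofs}}

\begin{proof}[Proof of Lemma \ref{Kelvin}]
The operator $\Delta$ treats $\overline Z$ as a constant, so it is the Laplacian in $U$. At a given point, both sides depend only on the derivatives of $\varphi$ in $u$ of order at most 2. We may therefore take $\varphi$ to be a homogeneous polynomial in $u$, of degree $d$ say, so that $\varphi(u)=(-4N)^{-d}\varphi(U)$. From $N=-U^2/4$, the product rule, and Euler's relation we get
\[\Delta\big(N^s\varphi(U)\big)=N^s(\Delta\varphi)(U)-s\big(s-1+\tfrac n2+d\big)N^{s-1}\varphi(U).\]
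The second term vanishes for $s=1-\frac n2-d$. Hence
\[\cD\big[\varphi(u)\big]=(-4)^{-d}N^{2-d}(\Delta\varphi)(U)=\tfrac1{16}(\Delta\varphi)(u).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
Fix $W\in\overline\cT$. For $Z$ near $\overline W$ put
\[u=\frac{Z-W}{(Z-W)^2}\quad\text{and}\quad\tilde u=\frac{MZ-MW}{(MZ-MW)^2}.\]
For two such points we have $(u-u')^2=\frac{(Z-Z')^2}{(Z-W)^2(Z'-W)^2}$, so Equation \eqref{dist} gives $(\tilde u-\tilde u')^2=J(M,W)^2(u-u')^2$. By polarization, $u\mapsto\tilde u$ is an affine map whose linear part is $J(M,W)$ times a complex orthogonal transformation. Thus $\Delta_u=J(M,W)^2\Delta_{\tilde u}$. As $\cD$ commutes with powers of $\overline J$, Lemma \ref{Kelvin} turns this into
\[\cD\big(\Phi[M]_{0,s}\big)=(\cD\Phi)[M]_{0,s-2}\qquad(s\in\mathbb Z).\]
This holds first for polynomials $\Phi$ in $Z$ and $\overline Z$, and then for all $\mathcal C^2$ functions, since both sides are differential operators of order 2. Its complex conjugate is the assertion for $\cL$. The assertion for $R_m$ is the case $s=-m$ applied to $N^m\Phi$, because $(N^t\Phi)[M]_{r,s}=N^t\cdot\Phi[M]_{r+t,s+t}$.
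\end{proof}

\section{Proofs of the Assertions on Theta Kernels \label{KerProofs}}

\begin{proof}[Proof of Proposition \ref{kernel}]
$(i)$ Write $\mu=\mu_K+\alpha\zeta+\beta z$ with $\mu_K\in K$, so that $a=\beta+(\mu_K,Z)-\frac\alpha2Z^2$. The anti-holomorphic vector $\lambda=\mu_K-\alpha\overline Z$ satisfies $\lambda^2+2\alpha\overline a=\mu_K^2+2\alpha\beta=\mu^2$. Expanding $a$ around $\overline Z$ gives $a=\overline a+(\lambda,U)-\frac\alpha2U^2$, and after division by $N=-U^2/4$ this reads
\begin{equation}
a/N=2\alpha-4(\lambda,u)-4\overline a\,u^2. \label{quad}
\end{equation}
Therefore
\[\mu_-^2=\mu^2-\overline a\,a/N=\xi^2,\quad\text{where}\quad\xi=\lambda+2\overline a\,u\in K_{\mathbb C}.\]
By Equation \eqref{Edef}, $y^{n/2}E$ is $e^{-\pi i\overline\tau\mu^2}$ times the Gaussian $H=y^{n/2}e^{2\pi y\xi^2}$. The latter satisfies the heat equation, with time proportional to $1/y$:
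\[\Delta_\xi H=(4\pi ny+16\pi^2y^2\xi^2)H=8\pi y^2\partial_yH.\]
By Lemma \ref{Kelvin}, $\cD$ acts on functions of $\xi$ as $\frac14\overline a^2\Delta_\xi$. Moreover $\partial_y=2i\partial_\tau$ at fixed $\overline\tau$. We conclude that
\begin{equation}
\cD E=\overline a^2(\pi ny+4\pi^2y^2\mu_-^2)E=4\pi i\,\overline a^2y^2\delta_{n/2}E. \label{heat}
\end{equation}
Since $N^mh^m=\overline a^m$ commutes with $\cD$, it follows that
\[R_m(y^{m+1}h^mE)=4\pi i\,y^{m+3}h^{m+2}\delta_{n/2}E=4\pi i\,\delta_{n/2-m-3}(y^{m+3}h^{m+2}E).\]
Summing over $\mu$ gives part $(i)$.

$(ii)$ We have $h=(\mu,\omega)$ with $\omega=\overline{Z_V}/N$. Applying $\overline\partial$ to $\omega^2=0$ and to $(\omega,Z_V)=2$ shows that $\overline\partial\omega$ is orthogonal to $v_+$. So $\overline\partial h$ is a linear form in $\mu_-$, which gives the harmonicity and the bidegree. In $E=q^{-\mu^2/2}e^{-2\pi yah}$, the function $a$ is holomorphic in $Z$ and the power of $q$ is holomorphic in $\tau$. Hence
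\[\overline\partial(y^{m+1}h^mE)=y^{m+1}(m-2\pi yP)h^{m-1}(\overline\partial h)E=-2i\Lambda\big(y^mh^{m-1}(\overline\partial h)E\big),\]
and we sum over $\mu$ again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{parts}]
All the kernels involved have the form $\theta=\sum_\mu Q\,E\,e_{\mu+L}$, where $Q$ is a polynomial in $\mu$, $y$, and $1/y$ with coefficients that are smooth in $Z$. This form is preserved by differentiation. Such series converge locally uniformly, being Gaussian sums for the positive definite form $\mu_+^2-\mu_-^2$. For $y\geq1$ we have
\begin{equation}
\int_{-1/2}^{1/2}G\cdot\theta\,dx=\sum_{\mu^2\geq-2\nu_0}c_G(\mu,y)\,Q\,e^{-2\pi yP}. \label{const}
\end{equation}
Fix a norm on $V$, and let $Z$ vary in a compact neighborhood of $Z_0$. For the vectors in this sum we have $\mu_+^2-\mu_-^2=2P-\mu^2\leq2P+2\nu_0$. Thus $P\geq\varepsilon\|\mu\|^2-\nu_0$ for some $\varepsilon>0$, which proves the local finiteness. After shrinking the neighborhood, it also gives a common lower bound $P\geq\eta>0$ for those vectors whose $P$ does not vanish at $Z_0$.

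Convergence of the $q$-series at height $1/\pi$ gives $c_G(\mu,y)=O(e^{\mu^2})=O(e^P)$, uniformly for $y\geq1$. Each term of \eqref{const} is then $O(|Q|e^{-P}e^{-yP})$. So the terms with $P(Z_0)\neq0$ converge absolutely to a sum which is $O(e^{-\eta y/2})$, uniformly near $Z_0$, and the same holds for each of their derivatives. For this part of the integral we may set $\sigma=0$, integrate termwise, and differentiate under the integral sign.

If $Z_0\in\Omega$, the only other term is the one with $\mu=0$. It vanishes for $\theta_m$ with $m>0$ and for all the kernels in part $(iii)$. For $\theta_0$ it contributes $\int_1^\infty c_G(0,y)y^{-1-\sigma}dy$, a rational function of $\sigma$ which does not depend on $Z$. Parts $(i)$ and $(ii)$ follow.

In the two cases of part $(iii)$ the function $G\cdot\theta$ has weight $-2$ and $2$ respectively, and the product rule gives
\[\frac{\delta G\cdot\theta+G\cdot\delta\theta}{y^2}=\partial_\tau\Big(\frac{G\cdot\theta}{y^2}\Big),\qquad\frac{\Lambda G\cdot\theta+G\cdot\Lambda\theta}{y^2}=\partial_{\overline\tau}(G\cdot\theta).\]
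Apply Stokes' theorem on $D_w$ to the form $y^{-2}G\cdot\theta\,d\overline\tau$ in the first case and to $G\cdot\theta\,d\tau$ in the second. These forms are $SL_2(\mathbb Z)$-invariant, so the two vertical sides cancel, as do the two halves of the arc. The integral along the top edge tends to 0 as $w\to\infty$, by the bound for \eqref{const}.
\end{proof}

With this, everything used in Theorem \ref{main} is established. It remains to justify the identity behind Theorem \ref{real}.

\begin{proof}[Proof of Proposition \ref{lower}]
Up to a factor independent of $Z$, the function $E$ is real. Conjugating the first equality in \eqref{heat} and then using the second gives $\cL E=4\pi i\,a^2y^2\delta_{n/2}E$. Next, $\partial_{\overline\tau}E=-\pi i\,ahE$, so that $h^mE=(-\pi ia)^{-m}\partial_{\overline\tau}^mE$ wherever $a\neq0$. As $\cL$ commutes with $a$ and with operators in $\tau$, we find that
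\begin{align*}
\cL^m(y^{m+1}h^mE)&=(-4)^my^{m+1}\partial_{\overline\tau}^m(y^2\delta_{n/2})^m(a^mE)\\
&=(-4)^m\big(y^{m+1}\partial_{\overline\tau}^my^{m-1}\big)\,\delta_{n/2-m-1}^m(y^{m+1}a^mE).
\end{align*}
This extends to all of $\cT$ by continuity if $\mu\neq0$, and it is trivial for $\mu=0$. The operator in parentheses is $\Lambda^m$ by Equation \eqref{power}, and summation over $\mu$ finishes the proof.
\end{proof}

\end{document}
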